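\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Sharp maximum estimates for generalized Forchheimer flows\\ of arbitrary degree in heterogeneous porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Forchheimer flows in porous media whose coefficients are only measurable and may be singular or degenerate. Celik and Hoang obtained maximum estimates for the pressure and its time derivative under a hypothesis that restricts the degree of the Forchheimer law. We prove such estimates for every degree and dimension, for the whole admissible range of Lebesgue initial data, and with optimal rates. The boundary data enter only through the maxima of their values and of their time derivative. For bounded initial data, the time derivative is at most of order $t^{-1}\sqrt{\log(1/t)}$ for small time. This order is optimal in the weighted class, while the logarithm disappears in non-degenerate media. The large-time limits of both maxima are found exactly. The main tool is an $L^m$-estimate for the time derivative, with a constant of order $\sqrt m$ that does not depend on the medium.
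\end{abstract}

\section{Introduction}\label{intro}

At high velocities, the pressure drop of a fluid in a porous medium grows faster than Darcy's law predicts. Forchheimer's laws describe this effect, and in a heterogeneous medium their coefficients vary with the location. We use the model of Celik and Hoang \cite{CH1,CH2}.

The medium is a bounded domain $U\subset\mathbb R^n$, $n\ge2$, with $C^1$-boundary $\Gamma$ and porosity $\phi(x)>0$. The velocity $v$ and the pressure $p$ are related by $g(x,|v|)v=-\nabla p$, where
\[
g(x,s)=\sum_{j=0}^N a_j(x)s^{\alpha_j},\qquad N\ge1,\quad 0=\alpha_0<\alpha_1<\dots<\alpha_N.
\]
The functions $a_j\ge0$ are measurable, and $a_0,a_N>0$. Put $K(x,\xi)=1/g(x,s)$, where $s\ge0$ solves $sg(x,s)=\xi$. For a slightly compressible fluid one arrives at the problem
\begin{equation}\label{ibvp}
\begin{cases}
\phi\, p_t=\nabla\cdot(K(x,|\nabla p|)\nabla p)&\text{in }U\times(0,\infty),\\
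p=\psi&\text{on }\Gamma\times(0,\infty),\\
p(\cdot,0)=p_0&\text{in }U.
\end{cases}
\end{equation}
For large gradients it resembles the singular $q$-Laplace equation, with
\[
a=\frac{\alpha_N}{1+\alpha_N}\in(0,1),\qquad q=2-a.
\]

Theorems 4.2 and 5.2 of \cite{CH2} bound the maxima of $p-\Psi$ and $(p-\Psi)_t$, where $\Psi$ extends $\psi$ to $U$. They assume a weighted Sobolev inequality with an exponent $r>2$. For coefficients bounded above and below, this is the degree condition $\alpha_N<4/(n-2)$. The bounds involve norms of $\nabla\Psi$, $\Psi_t$, $\nabla\Psi_t$ and $\Psi_{tt}$, and the small-time bound for the time derivative involves $\nabla p_0$. For constant coefficients, Hoang and Kieu \cite{HK} treat all degrees. Their analysis includes maximum estimates for $\nabla p$, which are not available for measurable coefficients.

For equations of $q$-Laplace type, the smoothing of the solution itself is well understood, see \cite{Veron,CoHa} and the recent \cite{BDGL}. Less is known about the time derivative. Brezis \cite{Brezis} bounds it in $L^2$ for gradient flows of convex functionals. The estimate $\|u_t\|_\infty\le C\|u_0\|_\infty/t$ of B\'enilan and Crandall \cite{BC} depends on the homogeneity of the operator. So does the recent estimate of Hao, Li and Zhao \cite{HLZ}, which also requires time-independent boundary data. The Bernstein method of \cite{LLYZ} differentiates the equation in $x$. Problem \eqref{ibvp} has neither homogeneity nor smoothness in $x$.

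In this paper we allow every Sobolev exponent $r>q$, see (H) in section \ref{aux}. This covers the media of \cite{CH2}, and puts no restriction on the degree. About the boundary data we assume only $|\psi|\le M$ and $|\psi_t|\le L$. Such bounds are necessary if $p$ and $p_t$ themselves are to be bounded. With the exponents $\nu,\nu_0,\beta_*$ defined in \eqref{exps}, the results are as follows.
\begin{enumerate}
\item[(a)] If $\beta\ge1$, $\beta>\beta_*$ and $E_0=\int_U\max\{|p_0|,M\}^\beta\phi\,dx<\infty$, then
\[
\|p(t)\|_\infty\le M+CR,\qquad \|p_t(t)\|_\infty\le L+\frac{C(M+R)}t,
\]
where $R=(t^{-\nu}E_0)^{1/(\beta-\beta_*)}+(t^{-\nu_0}E_0)^{1/\beta}$.
\item[(b)] If $p_0$ is bounded, then $\|p_t(t)\|_\infty=O\big(t^{-1}\sqrt{\log(1/t)}\big)$ as $t\to0$.
\item[(c)] If $|p_0|\le M$ and the medium is non-degenerate, then $\|p_t(t)\|_\infty\le L+CM/t$, with $C$ independent of $U$.
\item[(d)] As $t\to\infty$, the maxima of $|p|$ and $|p_t|$ have the same upper limits as those of $|\psi|$ and $|\psi_t|$.
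\end{enumerate}
Examples show that the threshold $\beta_*$ and the rates in (a)--(c) cannot be improved. The estimate for $p$ is a weighted form of the classical smoothing effect. The main new results are those for $p_t$.

The plan of the paper is the following. Section \ref{aux} contains weighted Faber--Krahn inequalities and a De Giorgi lemma, and section \ref{weak} specifies the class of solutions. The pressure is estimated in section \ref{psec}. In section \ref{ptsec} we prove the key $L^m$-estimate for $p_t$ (Proposition \ref{Lm}), pass from $L^m$ to $L^\infty$ (Proposition \ref{LmLinf}), and obtain the main result, Theorem \ref{mainpt}. Statement (c) is proved in section \ref{nondeg}, and the examples are in section \ref{examples}.

\section{Auxiliary inequalities}\label{aux}

We write $d\mu=\phi\,dx$, denote by $\|\cdot\|_m$ the norm of $L^m_\phi=L^m(U,\mu)$, and usually omit the variable $x$. Set
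\[
F(y)=K(|y|)y\quad(y\in\mathbb R^n),\qquad H(\xi)=K(\xi)\xi^2\quad(\xi\ge0).
\]
If $sg(s)=\xi$ and $\bar\alpha=sg'(s)/g(s)\in[0,\alpha_N]$, then
\begin{equation}\label{Kder}
K(\xi)\xi=s,\qquad \frac{\xi K'(\xi)}{K(\xi)}=-\frac{\bar\alpha}{1+\bar\alpha}\in[-a,0].
\end{equation}
Thus $K(\xi)$ decreases, while $K(\xi)\xi^a$ and $K(\xi)\xi$ increase. It follows that $H(2\xi)\le4H(\xi)$, that $H$ is within a factor $2$ of the convex function $\int_0^\xi K(\tau)\tau\,d\tau$, and that
\begin{equation}\label{young}
K(\xi)\xi\eta\le H(\xi)+H(\eta)\qquad(\xi,\eta\ge0).
\end{equation}
For $|y|\ge|y'|$ we have
\begin{equation}\label{mono}
(F(y)-F(y'))\cdot(y-y')\ge(1-a)K(|y|)|y-y'|^2,\qquad |F(y)-F(y')|\le2K(|y|)|y-y'|.
\end{equation}
The first inequality holds because the symmetric matrix $DF$ has eigenvalues $K$ and $K+\xi K'$. The second follows from $0\le(K(|y'|)-K(|y|))|y'|\le K(|y|)(|y|-|y'|)$.

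We use the weight $W_1=a_N^a/(2N\max_ja_j)$ of \cite{CH1,CH2}. Since $g(s)\le N(1+s^{\alpha_N})\max_ja_j$ and $s^{\alpha_N}\le(\xi/a_N)^a$, we have $K(\xi)\ge2W_1/(\xi^a+a_N^a)$. Also $W_1a_N^q\le a_N$, so $W_1\xi^q\le H(\xi)+a_N$. Applying this to $\max\{\xi,\eta\}$ gives
\begin{equation}\label{coerc}
W_1\eta^q\le K(\xi)\eta^2+H(\xi)+a_N\qquad(\xi,\eta\ge0).
\end{equation}

Let $X$ be the linear space of $u\in W^{1,1}(U)\cap L^2_\phi$ with $H(|\nabla u|)\in L^1(U)$, and let $X_0$ consist of its elements with zero trace. Our assumption on the medium is:

\medskip
\noindent\textbf{(H)} $\mu(U)<\infty$, and there are $r>q$ and $c_0>0$ such that
\begin{equation}\label{sob}
\|u\|_r\le c_0\Big(\int_UW_1|\nabla u|^qdx\Big)^{1/q}\quad\text{for all bounded }u\in X_0.
\end{equation}
Moreover, $A_\sigma=\|a_N/\phi\|_\sigma<\infty$ for some $\sigma\in[1,\infty]$ with $\sigma>\frac{ar}{2(r-q)}$.
\medskip

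Define the positive numbers
\begin{equation}\label{exps}
\nu=\frac r{r-q},\qquad\beta_*=a\nu,\qquad\nu_0=q\Big(\frac2\nu-\frac a\sigma\Big)^{-1}.
\end{equation}
The condition on $\sigma$ reads $\sigma>\beta_*/2$. Two cases deserve mention.
\begin{enumerate}
\item[(a)] In \cite{CH2} one has $r>2$ and $\phi,a_N\in L^1(U)$. Since $r>2$ is equivalent to $\beta_*<2$, (H) then holds with $\sigma=1$.
\item[(b)] We call the medium \emph{non-degenerate} if, for some $\Lambda\ge1$,
\begin{equation}\label{ND}
\phi,a_0,a_N\ge\Lambda^{-1},\qquad \phi,a_0,a_1,\dots,a_N\le\Lambda.
\end{equation}
Then (H) holds for every degree, with $r=nq/(n-q)$, $\sigma=\infty$, and $c_0$, $A_\sigma$ bounded independently of $U$. Here $\nu=n/q$, $\nu_0=n/2$ and $\beta_*=an/q$.
\end{enumerate}

Unless stated otherwise, (H) is assumed, and $C,c>0$ depend only on $a,r,\sigma,c_0,A_\sigma$ and the exponent $\beta$ in use. For $\ell,t>0$ and $y\ge0$ put
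\[
\Theta(\ell,y)=\ell^ay^{1/\nu}+y^{1/\nu_0},\qquad V(\ell,t)=\min\{(t/\ell^a)^\nu,\ t^{\nu_0}\}.
\]
These functions satisfy
\begin{equation}\label{ThV}
\Theta\big(\ell,yV(\ell,t)\big)\le t\,(y^{1/\nu}+y^{1/\nu_0}).
\end{equation}

The next lemma is proved by Maz'ya's dyadic truncation, cf.\ \cite{BCLS}.

\begin{lemma}\label{FK}
Let $0\le u\in X_0$, $\ell>0$ and $y\ge\mu\{u>0\}$.
\begin{enumerate}
\item[\rm(i)] For every measurable function $\xi\ge0$,
\[
\int_Uu^2d\mu\le C\Theta(\ell,y)\int_U\big(K(\xi)|\nabla u|^2+\ell^{-2}H(\xi)u^2\big)dx.
\]
\item[\rm(ii)] If $\beta>\beta_*$ and $\int_Uu^\beta d\mu\le\ell^\beta y$, then
\[
\int_Uu^\beta d\mu\le C\Theta(\ell,y)\int_{\{u>0\}}u^{\beta-2}H(|\nabla u|)\,dx.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, take $\ell_j=\ell$ and $\beta=2$ in case (i), and $\ell_j=2^j$ and $\xi=|\nabla u|$ in case (ii). Let
\[
y_j=\mu\{u>2^j\},\qquad d_j=\int_{\{2^j<u<2^{j+1}\}}\big(4^{-j}K(\xi)|\nabla u|^2+\ell_j^{-2}H(\xi)\big)dx.
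\]
Suppose $y_j>0$ and $\lambda\ge\ell_j$. Apply \eqref{sob} to $\min\{(2^{-j}u-1)_+,1\}$, then \eqref{coerc} with $\eta=\lambda2^{-j}|\nabla u|$, and H\"older's inequality to the term $a_N$. This gives
\[
y_{j+1}^{1-1/\nu}\le c_0^q\lambda^ad_j+c_0^qA_\sigma\lambda^{-q}y_j^{1-1/\sigma}.
\]
Multiply by $y_{j+1}^{1/\nu}\le y_j^{1/\nu}$ and choose $\lambda=\ell_j+(2^{\beta+1}c_0^qA_\sigma y_j^{1/\nu-1/\sigma})^{1/q}$. Since $\frac1\nu+\frac aq(\frac1\nu-\frac1\sigma)=\frac1{\nu_0}$, we obtain
\[
y_{j+1}\le C\Theta(\ell_j,y_j)d_j+2^{-\beta-1}y_j,
\]
which is also true when $y_j=0$. Now multiply by $2^{(j+1)\beta}$ and sum. The series $\sum2^{j\beta}y_j$ is comparable to $\int u^\beta d\mu<\infty$, so the last term can be absorbed:
\[
\int_Uu^\beta d\mu\le C\sum_j2^{j\beta}\Theta(\ell_j,y_j)d_j.
\]
It remains to see that $\Theta(\ell_j,y_j)\le\Theta(\ell,y)$. This is clear in case (i). In case (ii),
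\[
2^{ja}y_j^{1/\nu}=(2^{j\beta}y_j)^{a/\beta}y_j^{1/\nu-a/\beta}\le\ell^ay^{1/\nu},
\]
by Chebyshev's inequality and $1/\nu>a/\beta$.
\end{proof}

In what follows, a function of $t$ that agrees a.e.\ with a non-increasing function is called non-increasing, and a prime denotes its a.e.\ derivative.

\begin{lemma}\label{DG}
Let $\beta>1$, $\ell,\delta>0$, $T_0<T_0+\tau<T$, and let $z$ be measurable on $U\times(T_0,T)$. Suppose that for each $k\ge k_0$ the function $E_k(t)=\int_U(z(t)-k)_+^\beta d\mu$ is non-increasing and satisfies, for a.e.\ $t$,
\begin{equation}\label{DGhyp}
E_k(t)\le C_1\Theta(\ell,y_k(t))|E_k'(t)|,\quad\text{where }y_k(t)=\max\big\{\mu\{z(t)>k\},\,\delta^{-\beta}E_k(t)\big\}.
\end{equation}
There is $c_1=c_1(C_1,\beta,\nu,\nu_0)\in(0,1)$ such that, if $\esssup E_{k_0}\le c_1\delta^\beta V(\ell,\tau)$, then $z\le k_0+\delta$ a.e.\ in $U\times(T_0+\tau,T)$.
\end{lemma}

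\begin{proof}
Let $V=V(\ell,\tau)$, $k_i=k_0+\delta(1-2^{-i})$, $t_i=T_0+\tau(1-2^{-i})$ and $Y_i=(\delta^\beta V)^{-1}\esssup_{(t_i,T)}E_{k_i}$. Then $Y_i\le Y_0\le c_1$, and $y_{k_{i+1}}(t)\le2^{(i+1)\beta}Y_iV$ for a.e.\ $t>t_i$. Integrate \eqref{DGhyp} with $k=k_{i+1}$ over $(t_i,t_{i+1})$ and use \eqref{ThV}:
\begin{equation}\label{rec}
Y_{i+1}\le C_12^{i+1}\tau^{-1}\Theta\big(\ell,2^{(i+1)\beta}Y_iV\big)Y_i\le Cb^iY_i^{1+\eps}.
\end{equation}
Here $\eps=1/\max\{\nu,\nu_0\}$, and $C,b>1$ depend on $C_1,\beta,\nu,\nu_0$. Such a sequence tends to zero if $Y_0\le C^{-1/\eps}b^{-1/\eps^2}$, see \cite[Ch.~II, Lemma 5.6]{LSU}.
\end{proof}

\section{Weak solutions}\label{weak}

By a solution of \eqref{ibvp} we mean a function
\[
p\in C([0,\infty);L^1_\phi)\cap C((0,\infty);L^2_\phi)\cap L^1_{\rm loc}((0,\infty);W^{1,1}(U))
\]
with $p(0)=p_0$ and trace $\psi$, such that for $0<t_1<t_2$ one has $H(|\nabla p|)\in L^1(U\times(t_1,t_2))$ and
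\begin{equation}\label{weakform}
\int_U(p(t_2)-p(t_1))u\,d\mu+\int_{t_1}^{t_2}\!\!\int_UF(\nabla p)\cdot\nabla u\,dxdt=0\quad\text{for all }u\in X_0.
\end{equation}
Our estimates hold for every such solution; existence is needed only in section \ref{examples}. We always assume that $\psi$ is bounded on bounded time intervals. The condition $|\psi_t|\le L$ means that $\psi$ is $L$-Lipschitz in time. Since $-p$ is a solution with data $-p_0$ and $-\psi$, it suffices to prove upper bounds.

\begin{lemma}\label{chain}
Let $z=p$ and $G=F(\nabla p)$, with $0<t_1<t_2$. Alternatively, let $z(t)=p(t)-p(t-h)-{\rm const}$ and $G(t)=F(\nabla p(t))-F(\nabla p(t-h))$, with $0<h<t_1<t_2$. Suppose $z\le k$ on $\Gamma\times(t_1,t_2)$. Let $\zeta\in X$, and let $f(y,z)\in C^2(\mathbb R^2)$ vanish for $z\le k$. If $D^2f$ is bounded, or if $\zeta$ and $z$ are bounded, then
\[
\int_Uf(\zeta,z(t_2))\,d\mu-\int_Uf(\zeta,z(t_1))\,d\mu=-\int_{t_1}^{t_2}\!\!\int_UG\cdot\nabla[f_z(\zeta,z)]\,dxdt.
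\]
\end{lemma}

\begin{proof}
Write $w^\eps(t)=\eps^{-1}\int_t^{t+\eps}w$. For $t_1<t<t_2-\eps$ the function $f_z(\zeta,z^\eps)$ lies in $X_0$. Hence \eqref{weakform} gives the identity for $z^\eps$ and $G^\eps$ on this interval. Let $\xi$ be the largest of $|\nabla\zeta|$ and the moduli of the gradients occurring in $G$. By \eqref{young} and Jensen's inequality,
\[
|G^\eps|\,(|\nabla z^\eps|+|\nabla\zeta|)\le C\,[H(\xi)]^\eps,
\]
and the right-hand side converges in $L^1$. As $z^\eps$, $\nabla z^\eps$ and $G^\eps$ converge a.e., the generalized dominated convergence theorem completes the proof.
\end{proof}

If $p$ is locally Lipschitz on a time interval, with values in $L^2_\phi$, then for a.e.\ $t$ in that interval $p(t)\in X$ and
\begin{equation}\label{strong}
\int_Up_t(t)u\,d\mu+\int_UF(\nabla p(t))\cdot\nabla u\,dx=0\quad\text{for all }u\in X_0.
\end{equation}
Indeed, the same argument applies at every $t$ where $p$ is differentiable, $[F(\nabla p)]^\eps(t)\to F(\nabla p(t))$ a.e., and $[H(|\nabla p|)]^\eps(t)\to H(|\nabla p(t)|)$ in $L^1(U)$.

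\section{Estimates for the pressure}\label{psec}

We begin with a statement that is local in time.

\begin{proposition}\label{plocal}
Let $0\le T_0<T_0+\tau<T$ and $\psi\le M$ on $\Gamma\times(T_0,T)$. For $\beta\ge1$ and $k\ge M$, the function $E_k(t)=\int_U(p(t)-k)_+^\beta d\mu$ is non-increasing on $[T_0,T]$. If $\beta>\max\{1,\beta_*\}$, $\delta>0$ and $E_M(T_0)\le c\,\delta^\beta V(\delta,\tau)$, then $p(t)\le M+\delta$ for $T_0+\tau\le t\le T$.
\end{proposition}

\begin{proof}
Let $\beta>1$. Apply Lemma \ref{chain} to functions $f_j(z)$ whose second derivatives are non-negative, belong to $C_c((k,\infty))$, and increase to $\beta(\beta-1)(z-k)^{\beta-2}$. Each $f_j$ is Lipschitz, so the resulting identity extends to $t_1=0$ when $T_0=0$. Monotone convergence gives
\[
E_k(t_2)+\beta(\beta-1)\int_{t_1}^{t_2}\!\!\int_{\{p>k\}}(p-k)^{\beta-2}H(|\nabla p|)\,dxdt\le E_k(t_1)
\]
for $T_0\le t_1<t_2\le T$. For $\beta=1$, monotonicity follows by approximating $(z-k)_+$ uniformly by convex $f_j$. If $\beta>\max\{1,\beta_*\}$, the last inequality and Lemma \ref{FK}(ii) give \eqref{DGhyp} with $z=p$ and $\ell=\delta$. We conclude by Lemma \ref{DG} and continuity in time.
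\end{proof}

For $\beta>\beta_*$ and $E\ge0$ define
\[
R(E,t)=(t^{-\nu}E)^{\frac1{\beta-\beta_*}}+(t^{-\nu_0}E)^{\frac1\beta}.
\]
Directly from the definition of $V$, for $A\ge1$,
\begin{equation}\label{RV}
\delta\ge A\,R(E,t)\quad\Longrightarrow\quad A^{\beta-\beta_*}E\le\delta^\beta V(\delta,t).
\end{equation}

\begin{theorem}\label{mainp}
Let $p_0\in L^\beta_\phi$, where $1\le\beta<\infty$ and $\beta>\beta_*$.
\begin{enumerate}
\item[\rm(i)] If $|\psi|\le M$ on $\Gamma\times(0,T)$ and $E=\int_U(|p_0|-M)_+^\beta d\mu$, then
\begin{equation}\label{pest}
\|p(t)\|_\infty\le M+C\,R(E,t)\qquad\text{for }0<t<T.
\end{equation}
\item[\rm(ii)] $\displaystyle\lim_{t\to\infty}\|p\|_{L^\infty(U\times(t,\infty))}=\lim_{t\to\infty}\|\psi\|_{L^\infty(\Gamma\times(t,\infty))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\beta>1$, combine Proposition \ref{plocal} with \eqref{RV}.

Let $\beta=1>\beta_*$ and $S(t)=\|(p(t)-M)_+\|_\infty$. Proposition \ref{plocal} with exponent $2$ shows that $S$ is finite and non-increasing on $(0,T)$. Take $0<t'<t''<T$ with $\delta=S(t')/2>0$. Then $\int(p(t')-M)_+^2d\mu\le2\delta E$. By the same proposition, $S(t'')\le\delta$ if $2E\le c\,\delta V(\delta,t''-t')$. By \eqref{RV}, this holds if $\delta\ge CR(E,t''-t')$. In all cases, therefore,
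\[
S(t'')\le\tfrac12S(t')+CR(E,t''-t').
\]
Choose $\theta\in(0,1)$, depending only on the exponents, such that $R(E,\theta\tau)\le\frac43R(E,\tau)$ for all $\tau$. With $t_i=(1+\theta^i)t/2$ we get $S(t_i)\le\frac12S(t_{i+1})+C(4/3)^iR(E,t)$. Since $S(t_i)\le S(t/2)<\infty$, iteration gives $S(t)\le CR(E,t)$.

(ii) By (i), $p(T_0)$ is bounded for each $T_0>0$. If $M=\|\psi\|_{L^\infty(\Gamma\times(T_0,\infty))}$ is finite, apply (i) with initial time $T_0$. Letting $t\to\infty$ and then $T_0\to\infty$ proves ``$\le$''. The opposite inequality follows by taking traces.
\end{proof}

In the setting of \cite{CH2}, that is, $r>2$, $\sigma=1$ and $\beta=2$, the small-time rate in \eqref{pest} is $t^{-r/(q(r-2))}$. This exponent is strictly smaller than the exponent $\kappa_3$ of \cite[Theorem 4.2]{CH2}.

\section{Estimates for the time derivative of the pressure}\label{ptsec}

Our first estimate uses no part of (H) except $\mu(U)<\infty$. For linear symmetric Markov semigroups, the corresponding fact is Stein's analyticity theorem \cite{Stein}, made quantitative in \cite{LP}. Those proofs use complex time, which is not available here. Instead, we compare the increments of $p$ with a concave modulus of continuity at a point of contact. This device is familiar from pointwise estimates in the space variable \cite{IL}. We apply it in time and to $L^m$-norms.

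\begin{proposition}\label{Lm}
Let $0<T_0<T$. Suppose that $p$ is bounded on $U\times(T_0,T)$ and $|\psi_t|\le L$ on $\Gamma\times(T_0,T)$. Then for every $m\in[4,\infty)$, $p$ is locally Lipschitz from $(T_0,T]$ to $L^m_\phi$, and
\begin{equation}\label{Lmest}
\big\|(|p_t(t)|-L)_+\big\|_m\le\frac{C(a)\sqrt m}{t-T_0}\sup_{T_0\le s\le T}\|p(s)\|_m\qquad\text{for a.e.\ }t\in(T_0,T).
\end{equation}
\end{proposition}

\begin{proof}
Translate time so that $T_0=0$, and call the supremum $A$. In this proof $C$ depends only on $a$.

\textbf{Step 1.} For $0\le h\le s\le T$ let
\[
P_h(s)=p(s)-p(s-h)-Lh,\qquad\xi_h(s)=\max\{|\nabla p(s)|,|\nabla p(s-h)|\},
\]
\[
J(h,s)=\int_U(P_h(s))_+^m\,d\mu,\qquad d(h,s)=m^2\int_U(P_h(s))_+^{m-2}K(\xi_h(s))|\nabla P_h(s)|^2dx.
\]
Since $P_h\le0$ on $\Gamma$, Lemma \ref{chain} and \eqref{mono} show that $J(h,\cdot)$ is non-increasing and
\begin{equation}\label{diss}
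\int_{s_1}^{T}d(h,s)\,ds\le CJ(h,s_1).
\end{equation}
Put $\lambda=1-1/(4m)$ and $I_t=[\lambda^2t,\lambda t]$. For $0<t\le T$ and $0\le h\le t/2$ define
\[
S(h,t)=\Big(\frac1{|I_t|}\int_{I_t}J(h,s)\,ds\Big)^{1/m}\le2A.
\]
Let $\eps\in(0,1/2)$, and let $\kappa\ge4$ be a number to be chosen in Step 3. Let $\Omega(y)=y-y^2/2$ on $[0,1]$ and $\Omega=1/2$ on $[1,\infty)$. Set
\[
\omega_t(h)=\eps+\Omega(\kappa h/t)\quad\text{for }h>0,\qquad\omega_t(0)=0.
\]
This is a concave, non-decreasing function of $h\ge0$.

Because $p\in C([0,T];L^m_\phi)$, the function $S$ is continuous and tends to $0$ uniformly as $h\to0$. Hence $S(h,t)/\omega_t(h)$ attains its maximum $S_*$ over $0<h\le t/2\le T/2$. We claim that
\begin{equation}\label{claim}
S_*\le6A.
\end{equation}
Suppose not, and fix a maximum point $(h,t)$. Since $\Omega(1/2)=3/8$, we must have $y:=\kappa h/t\le1/2$. Write $\omega=\omega_t$, $I=I_t$ and $\theta=|I|$, so that $t/(8m)\le\theta\le t/(4m)$.

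For $0<h'\le2h$, monotonicity gives $J(h',\lambda^2t)\le S(h',\lambda t)^m$, and concavity gives $\omega_{\lambda t}\le\lambda^{-1}\omega$. As $\lambda^{-m}\le2$, inequality \eqref{diss} yields
\begin{equation}\label{diss2}
\int_{\lambda^2t}^td(h',s)\,ds\le CS_*^m\,\omega(h')^m\qquad(0<h'\le2h).
\end{equation}

\textbf{Step 2.} We show that $P_h(s)$ and $P_h(s+\tau)$ nearly coincide in an averaged sense when $\tau$ is small. Define $\Phi(y,z)=2/(y^{-m}+z^{-m})$ for $y,z>0$, and $\Phi=0$ elsewhere. With $\vartheta=z^{-m}/(y^{-m}+z^{-m})$ one computes
\[
\Phi_{zz}=m\vartheta(2m\vartheta-m-1)\frac\Phi{z^2},\qquad\Phi_{yz}=2m^2\vartheta(1-\vartheta)\frac\Phi{yz}.
\]
Together with the inequalities between means, this shows that $\Phi\in C^2(\mathbb R^2)$ and
\begin{equation}\label{Phi}
\Phi(z,z)=z_+^m,\qquad\Phi(y,z)\le\Big(\frac{y+z}2\Big)_+^m,\qquad|\Phi_{zz}|,|\Phi_{yz}|\le4m^2(\min\{y,z\})_+^{m-2}.
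\end{equation}

Let $0<\tau\le\min\{h,\theta\}$. For a.e.\ $s\in I$, Lemma \ref{chain} with $\zeta=P_h(s)$ gives
\begin{equation}\label{over1}
\int_U\Phi(P_h(s),P_h(s+\tau))\,d\mu\ge J(h,s)-4m^2\int_0^\tau\!\!\int_U\Pi_+^{m-2}\,\mathcal G\,dxdb,
\end{equation}
where $\Pi=\min\{P_h(s),P_h(s+b)\}$ and
\[
\mathcal G=|F(\nabla p(s+b))-F(\nabla p(s+b-h))|\,\big(|\nabla P_h(s)|+|\nabla P_h(s+b)|\big).
\]

Fix $b\in(0,\tau)$ and a point $x$ where $\Pi>0$. Consider the values of $\nabla p(x,\cdot)$ at the four times $s-h$, $s+b-h$, $s$, $s+b$. Let $\xi$ be their largest modulus and $\Delta$ their diameter. Comparing each with the vector of largest modulus in \eqref{mono}, we find $\mathcal G\le8K(\xi)\Delta^2$. Next,
\begin{equation}\label{four}
P_h(s)+P_h(s+b)=P_{h+b}(s+b)+P_{h-b}(s).
\end{equation}
Since $\omega(h+b)+\omega(h-b)\le2\omega(h)$, at least one of the pairs $(h',s')=(h+b,s+b)$ and $(h-b,s)$ satisfies
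\begin{equation}\label{edge}
\Pi\le\frac{\omega(h)}{\omega(h')}P_{h'}(s').
\end{equation}
The pairs $(h,s)$ and $(h,s+b)$ also satisfy \eqref{edge}. Regard $(h',s')$ as an edge joining the times $s'-h'$ and $s'$. These three edges connect all four times. Hence $\Delta$ is at most the sum of $|\nabla P_{h'}(s')|$ over them. Also $K(\xi)\le K(\xi_{h'}(s'))$ for each edge. It follows that
\[
m^2\int_U\Pi_+^{m-2}\,\mathcal G\,dx\le24\sum_{(h',s')}\Big(\frac{\omega(h)}{\omega(h')}\Big)^{m-2}d(h',s'),
\]
where the sum is over all four pairs. Each $s'$ lies in $[\lambda^2t,t]$, and $\omega(h')\le2\omega(h)$. By \eqref{diss2}, the integral of the right-hand side over $s\in I$ is at most $CS_*^m\omega(h)^m$. Averaging \eqref{over1} over $I$ and using $S(h,t)=S_*\omega(h)$, we obtain
\begin{equation}\label{over2}
\frac1\theta\int_I\!\int_U\Phi(P_h(s),P_h(s+\tau))\,d\mu ds\ge\Big(1-\frac{C_2\tau}\theta\Big)S_*^m\omega(h)^m,
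\end{equation}
where $C_2\ge1$ depends only on $a$.

\textbf{Step 3.} Choose $\kappa=32C_2\sqrt m$ and $\tau=\min\{h,\theta/(2C_2)\}$. Use \eqref{Phi}, identity \eqref{four} with $b=\tau$, Minkowski's inequality, and $J(h+\tau,s+\tau)\le J(h+\tau,s)$. They show that the $m$-th root of the left-hand side of \eqref{over2} is at most
\[
\tfrac12\big(S(h+\tau,t)+S(h-\tau,t)\big)\le\tfrac12S_*\big(\omega(h+\tau)+\omega(h-\tau)\big).
\]
On the other hand, $(1-C_2\tau/\theta)^{1/m}\ge1-2C_2\tau/(m\theta)\ge1-16C_2\tau/t$. Therefore
\begin{equation}\label{second}
\omega(h)-\frac{\omega(h+\tau)+\omega(h-\tau)}2\le\frac{16C_2\tau}t\,\omega(h)\le\frac{16C_2\tau}t(\eps+y).
\end{equation}
Note that $\kappa(h+\tau)/t\le1$ and $16C_2\tau/t\le2/m\le1/2$.

If $\tau=h$, the left-hand side of \eqref{second} equals $(y^2+\eps)/2$, and the right-hand side is at most $\eps/2+16C_2y^2/\kappa$. This gives $\kappa\le32C_2$.

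If $\tau=\theta/(2C_2)<h$, the left-hand side equals $(\kappa\tau/t)^2/2$, and $\eps+y\le1$. This gives $\kappa^2\le32C_2t/\tau\le512C_2^2m$.

Both conclusions contradict the choice of $\kappa$, which proves \eqref{claim}. Letting $\eps\to0$, we get for all $0<h\le t/2\le T/2$
\[
\|(p(t)-p(t-h)-Lh)_+\|_m\le S(h,t)\le6A\kappa h/t.
\]
The same holds for $-p$. Thus $p$ is locally Lipschitz, and \eqref{Lmest} follows as $h\to0$.
\end{proof}

To pass from $L^m$ to $L^\infty$ we must control the term $H(\xi)u^2$ in Lemma \ref{FK}(i). In \cite{CH2} the degeneracy of $K$ is controlled by the total energy, and this forces $r>2$. We use instead that $p(t)$ is an elliptic subsolution where $p_t\ge0$. This gives a Hardy-type inequality, in the spirit of Caccioppoli's inequality and Picone's identity \cite{AH}. We state it for sequences so that it applies to difference quotients.

\begin{lemma}\label{hardy}
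Fix a time at which $p\in X$, $|p|\le\ell$ and \eqref{strong} holds. Let $0\le u_j\in X_0$ converge a.e.\ to $u$, and suppose $p_t\ge0$ on $\{u>0\}$. Let $\xi_j\ge|\nabla p|$ satisfy $H(\xi_j)\to H(|\nabla p|)$ in $L^1(U)$, and let
\[
D=\liminf_{j\to\infty}\int_UK(\xi_j)|\nabla u_j|^2dx<\infty.
\]
Then
\begin{gather}
\ell\int_Up_tu^2d\mu+\frac12\int_UH(|\nabla p|)u^2dx\le18\ell^2D,\label{H1}\\
\int_Uu^2d\mu\le C\,\Theta(\ell,\mu\{u>0\})\,D.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit. For $\eps>0$ let $w_j=\min\{(u_j-\eps)_+,1/\eps\}$, and define $w$ from $u$ in the same way. Test \eqref{strong} with $(2\ell+p)w_j^2$. Since $|F(\nabla p)|\le K(\xi_j)\xi_j$,
\begin{align*}
\int_U(2\ell+p)p_tw_j^2d\mu+\int_UH(|\nabla p|)w_j^2dx&\le6\ell\int_UK(\xi_j)\xi_jw_j|\nabla w_j|\,dx\\
&\le\frac12\int_UH(\xi_j)w_j^2dx+18\ell^2\int_UK(\xi_j)|\nabla u_j|^2dx.
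\end{align*}
The $w_j$ converge boundedly, so we obtain \eqref{H1} with $w$ in place of $u$. In particular, $\lim_j\int H(\xi_j)w_j^2dx\le36\ell^2D$. Moreover, $\limsup_j\mu\{w_j>0\}\le\mu\{u\ge\eps\}\le\mu\{u>0\}$. Hence Lemma \ref{FK}(i), applied to $w_j$ and $\xi_j$, gives \eqref{H2} with $w$ on the left-hand side. Let $\eps\to0$.
\end{proof}

\begin{proposition}\label{LmLinf}
Let $0<T_0<T_0+\tau<T$. Suppose $|p|\le\ell$ and $|\psi_t|\le L$ for $T_0<t<T$. For $k\ge L$, the function $E_k(t)=\int_U(p_t(t)-k)_+^2d\mu$ is non-increasing on $(T_0,T)$, and
\begin{equation}\label{Ek}
E_k(t)\le C\,\Theta(\ell,\mu\{p_t(t)>k\})\,|E_k'(t)|\quad\text{a.e.}
\end{equation}
Moreover, for all $m\ge2$, with $C$ independent of $m$,
\begin{equation}\label{mtoinf}
\|(p_t-L)_+\|_{L^\infty(U\times(T_0+\tau,T))}\le C\,V(\ell,\tau)^{-1/m}\esssup_{T_0<t<T}\|(p_t(t)-L)_+\|_m.
\end{equation}
\end{proposition}

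\begin{proof}
By Proposition \ref{Lm}, equation \eqref{strong} is available. Let $z_h=(p(t+h)-p(t))/h$ and $\xi_h=\max\{|\nabla p(t)|,|\nabla p(t+h)|\}$. Then $u_h=(z_h-k)_+\in X_0$ for a.e.\ $t$. Testing the difference of the two equations with $u_h$ and using \eqref{mono}, we get
\[
\int_Uu_h^2(t_2)\,d\mu+2(1-a)\int_{t_1}^{t_2}\!\!\int_UK(\xi_h)|\nabla u_h|^2dxdt\le\int_Uu_h^2(t_1)\,d\mu.
\]
Translations are continuous in $L^1$. So there is a sequence $h_j\to0$ along which, for a.e.\ $t$, $H(\xi_h)\to H(|\nabla p|)$ in $L^1(U)$, and $z_h\to p_t$ both a.e.\ and in $L^2_\phi$. Let $D(t)$ be the corresponding lower limit in Lemma \ref{hardy}. Fatou's lemma gives
\[
E_k(t_2)+2(1-a)\int_{t_1}^{t_2}D\,dt\le E_k(t_1)
\]
for all $t_1<t_2$ outside a null set. Thus $E_k$ is non-increasing and $2(1-a)D\le|E_k'|$ a.e. Now \eqref{Ek} follows from \eqref{H2}.

Denote the essential supremum in \eqref{mtoinf} by $A$; we may assume $0<A<\infty$. For $\delta=A\,(c_1V(\ell,\tau))^{-1/m}$ we have $E_{L+\delta}\le\delta^{2-m}A^m=c_1\delta^2V(\ell,\tau)$. Lemma \ref{DG} with $\beta=2$ gives $p_t\le L+2\delta$ for $t>T_0+\tau$.
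\end{proof}

We now state the main result in terms of the initial and boundary data.

\begin{theorem}\label{mainpt}
Assume {\rm(H)}, and let $p_0\in L^\beta_\phi$ with $1\le\beta<\infty$ and $\beta>\beta_*$. In {\rm(i)} and {\rm(ii)}, suppose $|\psi|\le M$ and $|\psi_t|\le L$ on $\Gamma\times(0,T)$, and let $0<t<T$.
\begin{enumerate}
\item[\rm(i)] With $E_0=\int_U\max\{|p_0|,M\}^\beta d\mu$,
\begin{equation}\label{pt1}
\|p_t\|_{L^\infty(U\times(t,T))}\le L+\frac Ct\big(M+R(E_0,t)\big).
\end{equation}
\item[\rm(ii)] If also $|p_0|\le M$, with $M>0$, then
\begin{equation}\label{pt2}
\|p_t\|_{L^\infty(U\times(t,T))}\le L+\frac{CM}t\sqrt{\log\Big(e+\frac{\mu(U)}{V(M,t)}\Big)}.
\end{equation}
\item[\rm(iii)] If $|\psi_t|\le L$ on $\Gamma\times(T_0,\infty)$ for some $T_0>0$, then there are $C',c'>0$, depending also on the data, such that for large $t$
\begin{equation}\label{pt3}
\|p_t\|_{L^\infty(U\times(t,\infty))}\le L+C'\exp(-c't^{1-a}).
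\end{equation}
Consequently, $\displaystyle\lim_{t\to\infty}\|p_t\|_{L^\infty(U\times(t,\infty))}=\lim_{t\to\infty}\|\psi_t\|_{L^\infty(\Gamma\times(t,\infty))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $|p|\le\ell$ on $U\times(t/4,T)$. Proposition \ref{Lm} with $T_0=t/4$ and Proposition \ref{LmLinf} with $T_0=\tau=t/2$ give, for every $m\ge4$,
\begin{equation}\label{comb}
\|p_t\|_{L^\infty(U\times(t,T))}\le L+\frac{C\sqrt m}t\,V(\ell,t)^{-1/m}\sup_{t/4\le s\le T}\|p(s)\|_m.
\end{equation}

(i) We may assume $E_0>0$. By Theorem \ref{mainp} we can take $\ell=M+CR(E_0,t)$ with $C\ge1$. Then $E_0\le\ell^\beta V(\ell,t)$ by \eqref{RV}. The monotonicity in Proposition \ref{plocal} gives
\[
\|p(s)\|_\beta\le M\mu(U)^{1/\beta}+\|(|p_0|-M)_+\|_\beta\le2E_0^{1/\beta}.
\]
For $m=\max\{4,\beta\}$ it follows that $\|p(s)\|_m^m\le2^\beta\ell^{m-\beta}E_0\le(2\ell)^mV(\ell,t)$. Insert this in \eqref{comb}.

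(ii) Now $|p|\le M$ by \eqref{pest}, so $\|p(s)\|_m\le M\mu(U)^{1/m}$. Use \eqref{comb} with $\ell=M$ and $m=4\log(e+\mu(U)/V(M,t))$.

(iii) We have $|\psi|\le C'(1+t)$, and so $|p|\le C'(1+t)$ for $t\ge T_0$, by Theorem \ref{mainp}. Then \eqref{Ek} gives $E_L\le C'(1+t)^a|E_L'|$. Since $E_L$ is non-increasing, $E_L(t)\le C'\exp(-c't^{1-a})$ for $t\ge T_0+1$. Apply \eqref{mtoinf} on $(t,t+2)$ with $\tau=1$, $m=2$ and $\ell=C'(3+t)$. The factor $V(\ell,1)^{-1/2}$ grows only polynomially, so \eqref{pt3} follows with a smaller $c'$. Letting $T_0\to\infty$ proves ``$\le$'' in the last assertion, and taking traces proves ``$\ge$''.
\end{proof}

\section{Estimates in non-degenerate media}\label{nondeg}

Under \eqref{ND} the logarithm in \eqref{pt2} can be removed, although the coefficients are still only measurable. The proof localizes the preceding energy estimates. It also uses the scaling of B\'enilan and Crandall \cite{BC}, which is an approximate symmetry of \eqref{ibvp} for large gradients. In this section $C$ and $c$ depend only on $n$, $\Lambda$ and $\alpha_1,\dots,\alpha_N$.

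\begin{theorem}\label{mainND}
Assume \eqref{ND}. If $|p|\le M$ on $U\times(0,T)$ and $|\psi_t|\le L$ on $\Gamma\times(0,T)$, then
\begin{equation}\label{BCest}
\|p_t\|_{L^\infty(U\times(t,T))}\le L+\frac{CM}t\qquad\text{for }0<t<T.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove $p_t\le L+CM/T$ on $U\times(7T/8,T)$, since this can be applied to subintervals. After moving the initial time forward by an arbitrarily small amount, we may assume that $H=H(|\nabla p|)$ is integrable on $U\times(0,T)$ and, by Theorem \ref{mainpt}, that $p_t$ is bounded. Let $M>0$, and put
\[
\rho=\max\{M,\sqrt T\},\qquad\eps=T/\rho^2\le1,\qquad V=V(M,T)=\eps^\nu\rho^n.
\]
Let $B$ denote an arbitrary ball of radius $\rho$. Integrals over balls are taken over their intersections with $U$. The double ball $2B$ is covered by $C$ balls of radius $\rho$. Let $\eta=\chi^3$, where $\chi\in C^1_c(2B)$, $0\le\chi\le1$, $\chi=1$ on $B$ and $|\nabla\chi|\le2/\rho$.

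We will twice use the following consequence of Cauchy's inequality and $K\le\Lambda$. If $G\cdot\nabla z\ge(1-a)K(\xi)|\nabla z|^2$, $|G|\le4K(\xi)|\nabla z|$ and $w=(z-k)_+$, then for any vector field $Q$,
\begin{equation}\label{cauchy}
(G+Q)\cdot\nabla(w\eta^2)\ge cK(\xi)|\nabla(w\eta)|^2-Cw^2|\nabla\eta|^2-C\eta^2\frac{|Q|^2}{K(\xi)}\mathbf 1_{\{z>k\}}.
\end{equation}

\textbf{Step 1.} Let $k\ge L$ and $\mathcal E(t)=\int_U(p_t-k)_+^2\eta^2d\mu$. Repeat the first part of the proof of Proposition \ref{LmLinf} with the test function $u_h\eta^2$, using \eqref{cauchy} with $Q=0$. For a.e.\ $t_1<t_2$ we get
\begin{equation}\label{locen}
\mathcal E(t_2)+c\int_{t_1}^{t_2}D\,dt\le\mathcal E(t_1)+\frac CT\int_{t_1}^{t_2}\!\!\int_U(p_t-k)_+^2\chi^4d\mu dt.
\end{equation}
Here $D(t)$ is such that \eqref{H1} and \eqref{H2} hold with $u=(p_t-k)_+\eta$ and $\ell=M$.

Take $k=L$ and $w=(p_t-L)_+$. By H\"older's inequality and \eqref{H1},
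\[
\mathcal E\le\int_Uw^2\chi^4d\mu\le C\rho^{n/3}\Big(\int_Uw^3\eta^2d\mu\Big)^{2/3}\le C\rho^{n/3}(MD)^{2/3}.
\]
Hence, in the sense of distributions,
\[
\frac d{dt}(t^3\mathcal E)+ct^3D\le C(M^2\rho^n)^{1/3}(t^3D)^{2/3}\le\frac c2t^3D+CM^2\rho^n.
\]
So $\esssup_{(T/2,T)}\mathcal E$ and $\int_{T/2}^TD\,dt$ are at most $CM^2\rho^n/T^2$. Using \eqref{H1} once more,
\begin{equation}\label{start}
\int_{T/2}^T\int_B\Big(\frac1T+\frac H{M^2}\Big)(p_t-L)_+^2\,dxdt\le\frac{CM^2}{T^2}\rho^n.
\end{equation}

\textbf{Step 2.} We claim that for some $k_0\in[L,L+CM/T]$,
\begin{equation}\label{better}
\sup_B\frac1T\int_{3T/4}^T\int_B(p_t-k_0)_+^2\,dxdt\le\frac{CM^2}{T^2}V.
\end{equation}
If $\eps=1$, this follows from \eqref{start}. Assume then that $\eps=T/M^2<1$. In this step we write $p$ as a function of $\tau=t-T/2$. For $1<\lambda<2$ and $0\le\tau\le T/(2\lambda)$ let
\[
\tilde p(\tau)=\lambda^{-1/a}p(\lambda\tau),\qquad z_\lambda=\frac{\tilde p-p}{\lambda-1}-L\tau,\qquad\xi=\max\{|\nabla p(\tau)|,|\nabla p(\lambda\tau)|\}.
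\]
Since $0\le1-\lambda^{-1/a}\le(\lambda-1)/a$, we have $z_\lambda\le M/a$ on $\Gamma$ and at $\tau=0$. As $\lambda\to1$, the functions $z_\lambda$ converge boundedly a.e.\ to
\[
z=\tau(p_t-L)-p/a,
\]
and $H(\xi)\to H$ in $L^1$. Furthermore $\phi(\partial_\tau z_\lambda+L)=\nabla\cdot(G+Q)$, where
\[
G=\frac{F(\nabla\tilde p)-F(\nabla p)}{\lambda-1},\qquad Q=\frac{\lambda K(\lambda^{1/a}|\nabla\tilde p|)-K(|\nabla\tilde p|)}{\lambda-1}\nabla\tilde p.
\]
The hypotheses of \eqref{cauchy} hold for $z_\lambda$ by \eqref{mono}, because $2^{-1/a}\xi\le\max\{|\nabla\tilde p|,|\nabla p|\}\le\xi$ and $K(\xi)\xi^a$ increases.

To estimate $Q$, let $d=\min\{1,\alpha_N-\alpha_{N-1}\}$ and $\gamma=2d/(2+\alpha_N)\in(0,1)$. By the mean value theorem in $\lambda$, there is $\xi_1\in[|\nabla\tilde p|,\xi]$ with $|Q|\le a^{-1}\xi_1\big(aK(\xi_1)+\xi_1K'(\xi_1)\big)$. By \eqref{Kder} and \eqref{ND}, with $s_1=K(\xi_1)\xi_1$,
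\[
0\le a+\frac{\xi_1K'(\xi_1)}{K(\xi_1)}\le\alpha_N-\frac{s_1g'(s_1)}{g(s_1)}\le C(1+s_1)^{-d}.
\]
The function $s(1+s)^{-d}$ increases, so $|Q|\le Cs(1+s)^{-d}$ with $s=K(\xi)\xi$. As $H(\xi)=s^2g(s)\le C(1+s)^{2+\alpha_N}$, we conclude that
\[
|Q|^2/K(\xi)\le CH(\xi)(1+s)^{-2d}\le CH(\xi)^{1-\gamma}.
\]

Let $k\ge k_*=M+M/a$. Observe that
\begin{equation}\label{zpt}
T(p_t-L)\ge M+z-k_*\ge M\quad\text{on }\{z\ge k_*\}.
\end{equation}
Test the equation for $z_\lambda$ with $(z_\lambda-k)_+\eta^2$ and use \eqref{cauchy}. The term with $L$ has a favorable sign. Let $\lambda\to1$ along a suitable sequence, and apply Fatou's lemma and \eqref{H1} with $u=(z-k)_+\eta$. By \eqref{zpt}, $p_t\ge M/T$ where $u>0$. We obtain
\begin{equation}\label{zineq}
\int_{T/2}^T\int_B\Big(\frac1T+\frac H{M^2}\Big)(z-k)_+^2\,dxdt\le C\int_{T/2}^T\int_{2B\cap\{z\ge k\}}\Big(\frac\eps T(z-k)^2+H^{1-\gamma}\Big)dxdt.
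\end{equation}
Define
\[
Z(k)=\sup_B\int_{T/2}^T\int_{B\cap\{z\ge k\}}\Big(\frac1T+\frac H{M^2}\Big)(M+z-k)^2\,dxdt.
\]
Since $H^{1-\gamma}\le\eps^\gamma(H+M^2/T)$, inequality \eqref{zineq} gives $Z(k+M)\le C\eps^\gamma Z(k)$. By \eqref{start} and \eqref{zpt}, $Z(k_*)\le CM^2\rho^n$. With $j=\lceil\nu/\gamma\rceil$ we therefore have $Z(k_*+jM)\le CM^2V$. Put $k_0=L+4(k_*+jM+M/a)/T$. For $t>3T/4$ we have $(p_t-k_0)_+\le\frac4T(z-k_*-jM)_+$, and \eqref{better} follows.

\textbf{Step 3.} For $\delta>0$ let $k_i=k_0+\delta(1-2^{-i})$, $t_i=(7-2^{-i})T/8$ and
\[
Y_i=\frac1{\delta^2VT}\sup_B\int_{t_i}^T\int_B(p_t-k_i)_+^2\,dxdt.
\]
Average \eqref{locen} over initial times in $(t_i,t_{i+1})$. For $k\ge k_i$ this gives
\[
\esssup_{(t_{i+1},T)}\mathcal E+\int_{t_{i+1}}^TD\,dt\le C2^i\delta^2VY_i.
\]
The case $k=k_i$ shows that $\mu(2B\cap\{p_t(t)>k_{i+1}\})\le C8^iY_iV$ for a.e.\ $t>t_{i+1}$. The case $k=k_{i+1}$ and \eqref{H2} then give
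\[
Y_{i+1}\le C2^iT^{-1}\Theta(M,C8^iY_iV)\,Y_i.
\]
As in \eqref{rec}, $Y_i\to0$ if $Y_0\le c$. By \eqref{better}, this holds for $\delta=CM/T$. Hence $p_t\le k_0+\delta\le L+CM/T$ on $U\times(7T/8,T)$.
\end{proof}

\section{Optimality of the estimates}\label{examples}

In a non-degenerate medium with $\psi=0$, problem \eqref{ibvp} is the gradient flow in $L^2_\phi$ of the functional $\int_U\int_0^{|\nabla u|}K(\xi)\xi\,d\xi dx$. This functional is convex and lower semicontinuous, with dense domain $X_0=W^{1,q}_0(U)\cap L^2(U)$. By \cite{Brezis}, every $p_0\in L^2$ generates a solution that is continuous in $L^2$ on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Testing with $p$ gives $\int_0^\infty\!\int_UH(|\nabla p|)\,dxdt\le\frac12\|p_0\|_2^2$.

\begin{example}[The rates and the range of $\beta$]
Take any non-degenerate medium, $\psi=0$, and $p_0=h\mathbf 1_{B_\rho}$ with $h>0$ and $B_\rho\subset U$. Note that $|F(y)|^2+|F(y)|^{q/(q-1)}\le CH(|y|)$. Test \eqref{weakform} with $\eta\in C^1_c(B_\rho)$ such that $0\le\eta\le1$, $\eta=1$ on $B_{\rho/2}$ and $|\nabla\eta|\le C/\rho$. The energy bound and H\"older's inequality give
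\[
\int_Up(t)\eta\,d\mu\ge h\Big[1-C\min\Big\{\Big(\frac t{h^a\rho^q}\Big)^{1/q},\Big(\frac t{\rho^2}\Big)^{1/2}\Big\}\Big]\int_U\eta\,d\mu.
\]
So $\|p(t_*)\|_\infty\ge h/2$ at $t_*=c\max\{h^a\rho^q,\rho^2\}$, for a small $c$.

For $\beta>\beta_*$, the number $R(\|p_0\|_\beta^\beta,t_*)$ is comparable to $h$. Its first term has this size when $h\ge\rho$, and its second when $h\le\rho$. By \eqref{pest}, there is $A>1$, independent of $h$ and $\rho$, with $\|p(At_*)\|_\infty\le h/4$. Hence
\[
\|p_t\|_{L^\infty(U\times(t_*,At_*))}\ge\frac h{4At_*}.
\]
Thus \eqref{pest}, \eqref{pt1} and \eqref{BCest} are attained up to constant factors.

Now let $\beta\le\beta_*$, keep $h^a\rho^q=1$, and let $h\to\infty$. Then $t_*$ is fixed and $\|p_0\|_\beta^\beta\le Ch^{\beta-\beta_*}$ is bounded, while both maxima tend to infinity. So no estimate uniform on bounded sets of $L^\beta_\phi$ exists for $\beta\le\beta_*$.
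\end{example}

\begin{example}[The condition on $\sigma$]
Let $n\ge3$, let $U$ be the unit ball, and take $\phi=1$, $N=1$ and $a_0=a_1=|x|^{-2}/\log(e/|x|)$. Then $W_1\ge\frac12|x|^{2-2a}$. The Caffarelli--Kohn--Nirenberg inequality \cite{CKN} states that $\|u\|_{L^r}^q\le C\int|x|^{2-2a}|\nabla u|^qdx$ for $u\in C_c^\infty(\mathbb R^n)$ and $r=qn/(n-a)$. It extends to bounded $u\in X_0$ by cutting off near the origin. So \eqref{sob} holds with $\beta_*=n$, and $a_1\in L^\sigma(U)$ for $\sigma=n/2=\beta_*/2$. The function
\[
p(x,t)=\int_{|x|}^1\frac{1+s^{\alpha_1}}{s\log(e/s)}\,ds-nt
\]
satisfies $F(\nabla p)=-x$, and so solves \eqref{ibvp} with $\psi=-nt$. It belongs to every $L^\beta(U)$ with $\beta<\infty$, and it is unbounded at all times. Hence Theorem \ref{mainp} fails for $\sigma=\beta_*/2$.
\end{example}

\begin{example}[The logarithm]
Let $n=3$ and $U=\{1<|x|<6\}$. For large $k$ take
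\[
\phi=|x|^{-2}e^{-k|x|},\qquad g(x,s)=a_0(x)+s,\qquad a_0=k/\phi.
\]
The moving Gaussian
\[
u(x,t)=t^{-1/2}\exp\Big(-\frac{k(|x|-2-t)^2}{4t}\Big),\qquad1\le t\le3,
\]
solves $\phi u_t=\nabla\cdot(a_0^{-1}\nabla u)$. It satisfies $0\le u\le1$, and $u\le\eps:=e^{-k/12}$ on $\Gamma$. Here $K(\xi)=a_0^{-1}f(\xi/a_0^2)$, where $f(y)=2/(1+\sqrt{1+4y})$, $f(0)=1$ and $|f'|\le1$. Also $|\nabla u|\le Ck$, $|\nabla^2u|\le Ck^2$ and $|\nabla a_0|\le Cka_0$, with absolute constants. Therefore
\[
|\phi u_t-\nabla\cdot F(\nabla u)|\le Ck^3a_0^{-3}=C\phi^3\le\eps\phi.
\]
Let $p$ be the solution with $\psi=0$ and $p(1)=u(1)$. Testing the difference of the equations with $(\pm(p-u)-\eps t)_+$ gives $|p-u|\le3\eps$ for $1\le t\le3$. At $|x|=4$, the function $u$ falls from $2^{-1/2}$ to less than $0.01$ between the times $2$ and $2+8/\sqrt k$. So $p$ falls by at least $1/2$ on a thin shell, and $\|p_t\|_{L^\infty(U\times(2,3))}\ge\sqrt k/16$.

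Now let $t_k=e^{-12k}$. The function $\tilde p(x,t)=p(x,1+t/t_k)$ solves \eqref{ibvp} with the same $g$ and with porosity $t_k\phi$. We have $q=3/2$ and $W_1=\phi/(2k)\ge ce^{-6k}/k$. By the usual Sobolev inequality, the new medium satisfies (H) with
\[
r=3,\qquad c_0\le Ce^{-13k/3}(ke^{6k})^{2/3}\le C,\qquad\sigma=1,\qquad A_\sigma=|U|,\qquad\mu(U)\le|U|.
\]
These bounds do not depend on $k$. With $M=1$ and $L=0$ we have $V(1,t_k)=t_k^3$, so the logarithm in \eqref{pt2} at $t=t_k$ is at most $Ck$. On the other hand,
\[
\|\tilde p_t\|_{L^\infty(U\times(t_k,2t_k))}\ge\frac{\sqrt k}{16\,t_k}=\frac{c}{t_k}\sqrt{\log(1/t_k)}.
\]
Thus \eqref{pt2} is optimal in the class of media satisfying (H) with fixed constants, already for the two-term law in three dimensions. In view of the proof of \eqref{pt2}, the order $\sqrt m$ in \eqref{Lmest} is optimal as well.
\end{example}

\end{document}
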